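# Two-dimensional wave–Klein–Gordon systems without the weak coupling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove small-data global existence for Y. Ma's class of quasilinear wave–Klein–Gordon systems in two space dimensions without the weak coupling condition and without two of his null conditions. We require only that one coefficient be symmetric or that one resonant coefficient vanish. An example shows that the decay estimates can fail when neither holds.

## 1. Known and new results

On $\mathbb R^{1+2}$ let $m=\operatorname{diag}(1,-1,-1)$, $\Box=m^{\alpha\beta}\partial_\alpha\partial_\beta$ and $Q_0(f,g)=m^{\alpha\beta}\partial_\alpha f\partial_\beta g$. With the mass scaled to 1, the constant-coefficient system of Ma [1] is

$$
\begin{aligned}
\Box u&=(P_2^{\alpha\beta}u+h_1^{\alpha\beta})\partial_\alpha\partial_\beta u+A_1^{\alpha\beta}\partial_\alpha u\partial_\beta u+\mathcal M+\mathcal B,\\
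\Box v+v&=h_2^{\alpha\beta}\partial_\alpha\partial_\beta v+A_5^{\alpha\beta}\partial_\alpha u\partial_\beta u+A_7^{\alpha\beta}\partial_\alpha u\partial_\beta v+A_8^\alpha v\partial_\alpha u+\mathcal B_{kg}.
\end{aligned}\tag{1}
$$

Here $u,v$ are real scalars, $\mathcal B_{kg}$ is any quadratic form in $(v,\partial v)$, and

$$
\begin{aligned}
h_1^{\alpha\beta}&=P_1^{\alpha\beta\gamma}\partial_\gamma u+P_3^{\alpha\beta\gamma}\partial_\gamma v+P_4^{\alpha\beta}v,
&\mathcal M&=A_3^{\alpha\beta}\partial_\alpha u\partial_\beta v+A_4^\alpha v\partial_\alpha u,\\
h_2^{\alpha\beta}&=P_5^{\alpha\beta\gamma}\partial_\gamma u+P_7^{\alpha\beta\gamma}\partial_\gamma v+P_8^{\alpha\beta}v,
&\mathcal B&=B_1^{\alpha\beta}\partial_\alpha v\partial_\beta v+B_2^\alpha v\partial_\alpha v+K_1v^2 .
\end{aligned}
$$

The $P_i$ are taken symmetric in $\alpha,\beta$. A form is *null* if it vanishes whenever all its arguments equal the same null covector.

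### Previous results

Ma [1, Theorem 1.1] proves global existence for compactly supported data that are small in $H^{16}\times H^{15}$. He assumes that $P_1,P_2,P_3,P_5,A_1,A_3,A_5,A_7$ are null and that the coupling is *weak*, meaning $\mathcal B=0$. He also announces a result for $\mathcal B\ne0$ under the same null conditions and $A_5=0$.

The other results I know concern particular systems.

- Ma [2] treats a strongly coupled model problem.
- Duan–Ma [3] and Dong [4] treat strong couplings in divergence form, including the Klein–Gordon–Zakharov system.
- Dong–Wyatt [5] treat two semilinear models with a non-null wave source in the Klein–Gordon equation.
- Stingo [6], Dong [4] and Dong–Ma–Yuan [7] treat systems built from null forms, without compact support. Ifrim–Stingo [8] prove almost global existence for quasilinear null-form systems.

This survey is from memory. I know no theorem for the general system (1) that allows arbitrary $\mathcal B$, or non-null $P_3,A_3$.

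### New results

Put $r=|x|$, $s=\sqrt{t^2-r^2}$ and $\omega=s/t$. Let $\Gamma$ range over $L_a=x^a\partial_t+t\partial_a$ and $\Omega=x^1\partial_2-x^2\partial_1$. Let $Z$ range over the $\Gamma$ and the $\partial_\alpha$, and write $|f|_k=\sum_{|I|\le k}|Z^If|$.

Data are supported in $\{r\le R\}$, $R\geq1$, and posed at $t_0=R+3$. The solution is then supported inside $\mathcal K=\{t\ge r+1\}$. Define

$$
\mathcal N=\sup_{\mathcal K,\ t\ge t_0}\Big(\frac{|u|_2}{\omega}+s|\partial u|+\frac{s|v|}{\omega^3}+\frac{s|\partial v|}{\omega^2}+\frac{|v|_2}{\omega^2}\Big),
\qquad b(\xi)=B_1^{\alpha\beta}\xi_\alpha\xi_\beta+K_1 .
$$

**Theorem 1.** *Suppose $P_1,P_2,P_5,A_1,A_5,A_7$ are null and at least one of the following holds:*

- **(I)** *$A_7$ is symmetric;*
- **(II)** *$b$ vanishes on the mass shell $m(\xi,\xi)=1$.*

*For every $R\ge1$ and $\kappa>0$ there are $\varepsilon_0,C>0$ such that data of size $\varepsilon\le\varepsilon_0$ in $H^8\times H^7$ give a global solution with $\mathcal N\le C\varepsilon$. In particular,*

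$$
|u|+(t-r)|\partial u|\le C\varepsilon\,t^{-1/2}(t-r)^{1/2},\qquad |v|\le C\varepsilon\,(t-r)t^{-2}.
$$

*Under* (II) *one also has*

$$
|u|+(t-r)|\partial u|\le C\varepsilon\,t^{-1/2}(t-r)^{-1/2+\kappa}.\tag{2}
$$

**Theorem 2.** *Take data $u=\partial_tu=v=0$, $\partial_tv=\varepsilon\varphi$, with $\varphi\in C_c^\infty$ and $\int\varphi\ne0$.*

*(a) In Theorem 1, if* (II) *fails, then $\|u(t)\|_{L^\infty}\not\to0$ for every small $\varepsilon>0$.*

*(b) There is $\mu_0>0$ such that, for every small $\varepsilon>0$, the system*

$$
\Box u=\partial_1v\,\partial_2v,\qquad \Box v+v=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v
$$

*has no global solution with $\mathcal N\le\mu_0$.*

The improvements are as follows.

1. Under (I), the strong coupling $\mathcal B$ is **arbitrary**. It needs no null or divergence structure, and $A_5\neq0$ is allowed.
2. In both cases, **$P_3$ and $A_3$ are arbitrary**.
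3. Case (II) contains weak coupling. There the regularity drops from $H^{16}$ to $H^8$, and (2) removes the loss $t^{\delta/2}$ in Ma's decay rate.
4. The system in Theorem 2(b) satisfies all of Ma's null conditions. So the alternative "(I) or (II)" cannot be deleted from Theorem 1. I do not claim that this system blows up.

For example, Theorem 1 covers

$$
\Box u=\partial_tv\,\partial_t^2u+\partial_tu\,\partial_tv+(\partial_tv)^2,\qquad
\Box v+v=\partial_tv\,\partial_t^2v+v\,\partial_tu+Q_0(u,u)+v^2 .
$$

**Scope.** As in [1], the data have compact support. Ma also permits one variable-coefficient term $A_6^\alpha u\partial_\alpha u$, with $A_6$ tangent to the light cone, which I do not treat. A constant vector with that property is zero, so every constant-coefficient system in his theorem is covered.

**Credit for methods.** Hyperboloidal energies and integration along rays come from Klainerman [9], Hörmander [10] and LeFloch–Ma [11]. The last two bounds in (7) appear in [1]. The normal forms follow ideas of Shatah, Delort–Fang–Xue and Katayama. The change of unknown $\Psi(u)$ is Nirenberg's, the positivity argument goes back to John, and the scaling multiplier goes back to Morawetz.

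## 2. Preliminaries

A symmetric null bilinear form is a multiple of $m$. We may therefore take $P_2=pm$, $A_1=a_1m$, $A_5=a_5m$ and $A_7=a_7m+\Theta$, with $\Theta$ antisymmetric. Write (1) as

$$
(1-pu)\Box u=F_1,\qquad \Box v+v=F_2 .
$$

Fix $\delta=\min(10^{-3},\kappa/6)$ and $s_0=t_0$. For $s_1\ge s_0+1$ let $\mathcal D=\mathcal K\cap\{s_0\le s\le s_1\}$. Implicit constants may depend on $R,\delta$ and the coefficients, but not on $s_1$ or $\varepsilon$. All functions estimated below are smooth and vanish outside $\mathcal K$.

### Geometry

Let $q=s^2/t=s\omega$. In $\mathcal K$,

$$
1\le t-r\le q\le2(t-r),\qquad s^{-1}\le\omega,\qquad t^{-1}=\omega^2/q\le\omega^2 .
$$

A *weight* is a function $W=s^a\omega^\lambda$. Differentiation gives $|Wf|_k\approx W|f|_k$ in $\mathcal K$.

Write $(t,x)=sy$, with $y$ on the unit hyperboloid $\mathbb H$. A prime denotes $\partial_s$ at fixed $y$, and $S=s\partial_s$. Both commute with $\Gamma$. Let $\nabla$, $\Delta=L_1^2+L_2^2-\Omega^2$ and $dy$ be the gradient, Laplacian and area element of $\mathbb H$. Then $dy=\omega s^{-2}dx$, $dt\,dx=\omega\,ds\,dx$, $|\nabla\omega|\le\omega$, and

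$$
s^2\Box=S^2+S-\Delta,\qquad \Delta\omega^\lambda=\lambda(\lambda-1)\omega^\lambda-\lambda(\lambda+1)\omega^{\lambda+2}.\tag{3}
$$

On the hyperboloid $H_s$ of radius $s$ we integrate with respect to $dx$. We use the Sobolev inequality [10, 11]

$$
\sup_{H_s}t|f|\lesssim\big\||f|_2\big\|_{L^2(H_s)}.\tag{4}
$$

From now on $\xi_\alpha=\partial_\alpha s$ and $\nu=\omega\xi=(1,-x/t)$. Thus $\xi$ depends only on $y$ and $m(\xi,\xi)=1$. With $c$ denoting polynomials in $x/t$, direct calculation gives

$$
S=q\partial_t+\tfrac{x^a}{t}L_a,\qquad \partial_\alpha=\nu_\alpha\partial_t+t^{-1}cL=\xi_\alpha\partial_s+q^{-1}cL,\tag{5}
$$

$$
\partial_\alpha\partial_\beta f=\nu_\alpha\nu_\beta\partial_t^2f+t^{-1}cL\partial f=\xi_\alpha\xi_\beta\Box f+q^{-1}cL\partial f.\tag{6}
$$

The second equality in (6) follows by taking the trace of the first. Consequently

$$
|f'|_k\lesssim|f|_{k+1},\qquad |\Box f|_k\lesssim\omega^2|f|_{k+2},\qquad |\partial^2f|_k\lesssim\omega^{-2}|\Box f|_k+q^{-1}|\partial f|_{k+1}.\tag{7}
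$$

### Null forms

Set

$$
\bar\partial f=(\omega^2\partial f,\ t^{-1}\Gamma f),\qquad Df=(\omega\partial f,\ t^{-1}\Gamma f,\ s^{-1}Sf).
$$

The commutation relations give $|Df|_k\approx\sum_{|I|\le k}|DZ^If|$, and likewise for $\bar\partial$ and $\partial$. Since $|\nabla f|^2=\omega^2\sum_a|L_af|^2+|t^{-1}x^aL_af|^2$, (5) gives $s|Df|\approx|Sf|+|\nabla f|$.

A null form evaluated on copies of $\nu$ is $O(\omega^2)$. Hence, for null $A$ and $P$,

$$
\begin{aligned}
|A^{\alpha\beta}\partial_\alpha f\partial_\beta g|&\lesssim|\bar\partial f||\partial g|+|\partial f||\bar\partial g|,\\
|P^{\alpha\beta\gamma}\partial_\gamma f\partial_\alpha\partial_\beta g|&\lesssim|\bar\partial f|\big(|\partial^2g|+q^{-1}|\partial g|_1\big),\\
|Q_0(f,g)|=|f'g'-s^{-2}\nabla f\cdot\nabla g|&\lesssim|Df||Dg|.
\end{aligned}\tag{8}
$$

Applying $Z$ to a null form gives the two Leibniz terms and another null form in $(f,g)$ [10, §6.6]. For $Q_0$ the extra form is zero.

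Introduce the lists

$$
\mathbf u=(u,v),\quad \mathbf g=(\bar\partial u,v,\partial v),\quad \mathbf a=(v,\partial\mathbf u,\partial^2\mathbf u,q^{-1}Z\partial\mathbf u),\quad \mathbf f=(\Box u,F_2).
$$

By (8), every term $T$ of $F_1$ or $F_2$ satisfies

$$
|T|_n\lesssim\sum_{j+l\le n}|\mathbf g|_j|\mathbf a|_l\lesssim|\mathbf g|_n\big(|\partial u|_{n+1}+|v|_{n+2}\big).\tag{9}
$$

### Two lemmas

Define the spacetime norm

$$
\|f\|^2=\int_{s_0}^{s_1}\int_{H_s}|f|^2\,s^{-1-2\delta}\,dx\,ds .
$$

**Lemma 3.** *Let $W,W_1,W_2$ be weights, and suppose $|f|\lesssim\mu W_1$ and $|g|\lesssim\mu W_2$ on $\mathcal D$. Then for $j+l\le n$,*

$$
\big\|W|f|_j|g|_l\big\|\lesssim\mu\big\|WW_1|g|_n\big\|+\mu\big\|WW_2|f|_n\big\|.
$$

*Proof.* Divide $f,g$ by $W_1,W_2$ and absorb $(WW_1W_2)^2$ into the measure. We may then assume $W=W_1=W_2=1$, with measure $\varrho\,dt\,dx$ for some weight $\varrho$. Replace the $\partial_\alpha$ by a basis of constant future timelike vectors.

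On an interval of length comparable to 1, the Gagliardo–Nirenberg inequality states

$$
\|\dot\phi\|_{L^{p_1}}^2\lesssim\|\phi\|_{L^{p_0}}\|\phi\|_{W^{2,p_2}},\qquad \tfrac2{p_1}=\tfrac1{p_0}+\tfrac1{p_2},\quad 2\le p_2\le p_0\le\infty.
$$

We apply it along the orbits of each $Z$. An orbit of $\Gamma$ stays in one $H_s$. A timelike line meets $\mathcal D$ in an interval. If that interval starts on $H_{s_0}$, its length is bounded below because $s_1\ge s_0+1$. Otherwise it starts on $\partial\mathcal K$, and we can lengthen it by extending the function backwards by zero.

So every orbit splits into intervals of length comparable to 1. On each, $\varrho$ is comparable to a constant within $\mathcal D$, since $|Z\log\varrho|\lesssim1$. The flows preserve Lebesgue measure. Summing over intervals and integrating over orbits, with Hölder's inequality, gives

$$
\|Z\phi\|^2_{L^{p_1}(\varrho)}\lesssim\|\phi\|_{L^{p_0}(\varrho)}\big\||\phi|_2\big\|_{L^{p_2}(\varrho)} .
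$$

Thus $N_j=\||f|_j\|_{L^{2n/j}(\varrho)}$ satisfies $N_j^2\lesssim N_{j-1}N_{j+1}$, and so $N_j\lesssim N_0^{1-j/n}N_n^{j/n}$. The same holds for $g$. We may take $l=n-j$, and Hölder's and Young's inequalities finish the proof. ∎

**Lemma 4.** *Let $(\sigma,\lambda)=(0,\frac32)$, or let $0<\sigma<1$ and $\lambda=1$. Suppose $|\Box f|_2\lesssim\varepsilon\omega^\lambda s^{-2-\sigma}$ on $\mathcal D$, and $|f|_3\lesssim\varepsilon$ for $s\le s_0+1$. Then*

$$
|f|_2+q|\partial f|\lesssim\varepsilon\,\omega q^{-\sigma}.
$$

*Proof.* After a cutoff in $s$ we may assume that $f$ vanishes near and below $H_{s_0}$. By (3),

$$
\begin{aligned}
\Box(s^{-\sigma}\omega^{1-\sigma})&=(1-\sigma)(2-\sigma)s^{-2-\sigma}\omega^{3-\sigma},\\
\Box(-s^{-\sigma}\omega^\lambda)&=s^{-2-\sigma}\big[(\lambda(\lambda-1)+\sigma(1-\sigma))\omega^\lambda-\lambda(\lambda+1)\omega^{\lambda+2}\big].
\end{aligned}
$$

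Extend both sides by zero outside $\{t>r\}$. The identities then hold as distributions. Indeed, they hold classically for very negative $\operatorname{Re}\sigma$, and both sides are locally integrable and holomorphic in $\sigma$ for $\operatorname{Re}\sigma<1$.

For large $K$, the function $Y=Ks^{-\sigma}\omega^{1-\sigma}-s^{-\sigma}\omega^\lambda$ therefore satisfies $\Box Y\gtrsim s^{-2-\sigma}\omega^\lambda$. The forward fundamental solution in two space dimensions is nonnegative, so $|f|_2\lesssim\varepsilon Y\lesssim\varepsilon\omega q^{-\sigma}$.

Next, $(sSf)'=\Delta f+s^2\Box f=O(\varepsilon\omega^{1-\sigma}s^{-\sigma})$. Integration along rays gives $|Sf|\lesssim\varepsilon\omega q^{-\sigma}$. Finally $q|\partial f|\lesssim|Sf|+|\Gamma f|$ by (5). ∎

### Local theory

We use the standard local theory [10, 11]. On any fixed time interval, small data give a solution of size $O(\varepsilon)$ that differs from the linear solution by $O(\varepsilon^2)$ in $C^2$. Its derivatives of order at most 8 are $O(\varepsilon)$ in $L^2(H_{s_0})$. It continues past $H_{s_1}$ if these norms stay bounded, the metrics stay close to $m$, and the hyperboloids stay uniformly spacelike on its support. By approximation, it suffices to treat smooth data.

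## 3. The energy estimate

In Sections 3 and 4 we assume that the solution exists for $s\le s_1$ and that

$$
\mathcal N\le\mu\le\mu_0\quad\text{on that region},\tag{B}
$$

where $\mu_0$ is small and independent of $\varepsilon$. **Neither (I) nor (II) is used in these two sections.**

From (B),

$$
|\mathbf g|+|\bar\partial v|\lesssim\mu\omega^2/s,\qquad |Du|\lesssim\mu\omega/s,\qquad |\mathbf g|_1\lesssim\mu\omega^2.\tag{10}
$$

By (7) and (9), $|\mathbf a|\lesssim\mu/s+\omega^{-2}|\mathbf f|$ and $|\mathbf f|\lesssim|\mathbf g||\mathbf a|$. Absorbing, and using (7) once more, we obtain

$$
|\mathbf a|\lesssim\mu/s,\qquad |\mathbf f|\lesssim\mu^2\omega^2/s^2,\qquad |\partial^2v|\lesssim\mu\omega/s.\tag{11}
$$

Define

$$
e=\omega|Du|_7+t^{-1}|u|_7+\omega|\partial v|_7+|\bar\partial v|_7+|v|_7 .
$$

The top derivatives $\partial Z^Iu$ carry one more factor of $\omega$ than in the usual energy. This is what removes the null conditions on $P_3$ and $A_3$. Note that

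$$
\omega^2|\partial u|_7+\omega|\mathbf g|_7+|\mathbf g|_6+\omega^2|\mathbf a|_6\lesssim e.\tag{12}
$$

**Proposition 5.** *Under* (B), $\ \|e\|_{L^2(H_s)}\lesssim\varepsilon s^\delta$ *and* $\big\|s|\mathbf f|_6\big\|\lesssim\varepsilon$.

*Proof.* **Step 1: source terms.** Lemma 3 and (9)–(12) give $\|s|F_i|_6\|\lesssim\mu\|e\|$. They also give

$$
\big\|s|u\Box u|_6\big\|\lesssim\mu\big\|s|\Box u|_6\big\|+\mu\big\|t^{-1}|u|_6\big\|.
$$

Since $\Box u=F_1+pu\Box u$, it follows that

$$
\big\|s|\mathbf f|_6\big\|\lesssim\mu\|e\|.\tag{13}
$$

For $|I|\le7$ put $U=Z^Iu$, $V=Z^Iv$ and

$$
G_1=(1-pu)\Box U-h_1^{\alpha\beta}\partial_\alpha\partial_\beta U,\qquad G_2=\Box V+V-h_2^{\alpha\beta}\partial_\alpha\partial_\beta V .
$$

By (7) and (8), the commutators with $h_1$ and $h_2$ are bounded by

$$
\sum_{j+l\le7,\ l\le6}|\mathbf g|_j\big(\omega^{-2}|\Box\phi|_l+q^{-1}|\partial\phi|_{l+1}\big),
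$$

with $\phi=u$ and $\phi=v$ respectively. Here $\Box v=F_2-v$. Thus $s\omega|G_1|+s|G_2|$ is bounded by a sum of products $W|f|_j|g|_l$, $j+l\le n$, from the following table.

| Origin | $f$ | $g$ | $n$ | $W$ | $W_1$ | $W_2$ |
|---|---|---|---|---|---|---|
| semilinear part of $F_1$ | $(\partial u,\mathbf g)$ | $\mathbf g$ | 7 | $s\omega$ | $1/s$ | $\omega^2/s$ |
| $A_5$ | $Du$ | $Du$ | 7 | $s$ | $\omega/s$ | $\omega/s$ |
| $A_7,\mathcal B_{kg}$ | $\mathbf g$ | $\mathbf g$ | 7 | $s$ | $\omega^2/s$ | $\omega^2/s$ |
| $A_7,A_8$ | $\partial u$ | $(v,\bar\partial v)$ | 7 | $s$ | $1/s$ | $\omega^2/s$ |
| $h_2$ | $\mathbf g$ | $v$ | 7 | $s/\omega^2$ | $\omega^2/s$ | $\omega^3/s$ |
| $h_1,h_2$ | $Z^{\le1}\mathbf g$ | $\mathbf f$ | 6 | $s/\omega^2$ | $\omega^2$ | $\omega^2/s^2$ |
| $h_2$ | $Z^{\le1}\mathbf g$ | $Z^{\le1}\partial v$ | 6 | $1/\omega$ | $\omega^2$ | $\omega^2$ |
| $h_1$ | $Z^{\le1}\mathbf g$ | $Z^{\le1}\partial u$ | 6 | $1$ | $\omega^2$ | $\omega$ |
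| $pu\Box u$ | $Z^{\le1}u$ | $\mathbf f$ | 6 | $s$ | $1$ | $\omega^2/s^2$ |

In each row, (B), (10) and (11) give $|f|\lesssim\mu W_1$ and $|g|\lesssim\mu W_2$. The definition of $e$ and (12) give $WW_1|g|_n+WW_2|f|_n\lesssim e+s|\mathbf f|_6$. By Lemma 3 and (13),

$$
\|s\omega G_1\|+\|sG_2\|\lesssim\mu\|e\|.\tag{14}
$$

**Step 2: the metrics.** For a covector $\zeta$ put $[\zeta]=\omega|\zeta_0|+|\zeta-\zeta_0\nu|$. Then $|\zeta|\lesssim\omega^{-1}[\zeta]$, $[\nu]=\omega$ and $[dt]\lesssim1$. We claim that $\ell=h_2$ and $\ell=h_1/(1-pu)$ satisfy

$$
|\ell(\zeta,\eta)|+|(S\ell)(\zeta,\eta)|+q|(\partial_t\ell)(\zeta,\eta)|\lesssim\mu[\zeta][\eta],\qquad
|\partial_\alpha\ell^{\alpha\beta}\zeta_\beta|\lesssim\frac\mu s[\zeta].\tag{15}
$$

Derivatives act on Cartesian components.

For the part linear in $\mathbf v=(v,\partial v)$, this follows from $|\mathbf v|+|S\mathbf v|+q|\partial\mathbf v|\lesssim\mu\omega^2$.

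For the null part, splitting each covector along $\nu$ gives

$$
|P^{\alpha\beta\gamma}\partial_\gamma f\,\zeta_\alpha\eta_\beta|\lesssim\big(\omega^{-1}|\partial f|+q^{-1}|\Gamma f|\big)[\zeta][\eta].
$$

The factor in parentheses is $O(\mu/q)$ for $f=u$ and $f=\partial_tu$. It is $O(\mu)$ for $f=Su$, because $|\partial Su|\lesssim q|\partial^2u|+|u|_2\lesssim\mu\omega$ and $|\Gamma Su|\lesssim q|u|_2$. Since $S\partial u=\partial(Su-u)$, this proves the first bound. By (6),

$$
|P^{\alpha\beta\gamma}\partial_\alpha\partial_\gamma u\,\zeta_\beta|\lesssim|\partial^2u|[\zeta]+t^{-1}|u|_2|\zeta|\lesssim\mu s^{-1}[\zeta],
$$

which proves the second. The factor $(1-pu)^{-1}$ preserves (15), since $|Su|\lesssim\mu$ and $|\partial u|\le\mu/s$.

**Step 3: the Klein–Gordon energy.** The usual energy

$$
E_2=\int_{H_s}\Big(\omega^2(\partial_tV)^2+t^{-2}\sum_a(L_aV)^2+V^2\Big)dx
$$

satisfies $E_2'=2\int_{H_s}\omega\,\partial_tV(\Box V+V)\,dx$. With $\ell=h_2$,

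$$
2\partial_tV\,\ell^{\alpha\beta}\partial_\alpha\partial_\beta V=\partial_\alpha J_2^\alpha-2\partial_tV\,\partial_\alpha\ell^{\alpha\beta}\partial_\beta V+(\partial_t\ell)(dV,dV),
$$

where $J_2^\alpha=2\partial_tV\ell^{\alpha\beta}\partial_\beta V-\delta_0^\alpha\ell(dV,dV)$. Since $[dV]\lesssim e$, (15) gives $|\nu_\alpha J_2^\alpha|\lesssim\mu e^2$. It also shows that $\omega$ times the two non-divergence terms is $O(\mu s^{-1}e^2)$.

**Step 4: the wave energy.** Put $\phi=t^{1/2}U$ and $M=t^{-1}(SU+\frac12U)=t^{-3/2}S\phi$. By (3),

$$
s^2t^{1/2}\Box U=S^2\phi-\omega^{-1}\operatorname{div}(\omega\nabla\phi)+\tfrac34\omega^2\phi .
$$

Define

$$
E_1=\frac1s\int_{\mathbb H}\omega^2\big((S\phi)^2+|\nabla\phi|^2+\tfrac34\omega^2\phi^2\big)dy .
$$

Integration by parts and $|\nabla\omega|\le\omega$ give

$$
E_1'=-\frac{E_1}s-\frac2{s^2}\int_{\mathbb H}\omega S\phi\,\nabla\omega\cdot\nabla\phi\,dy+2\int_{H_s}\omega M\Box U\,dx\ \le\ 2\int_{H_s}\omega M\Box U\,dx.
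$$

Integrating $\phi^2$ against $\Delta\omega^2=2\omega^2-6\omega^4$ yields the Hardy inequality

$$
\int\omega^2\phi^2dy\le6\int\omega^4\phi^2dy+4\int\omega^2|\nabla\phi|^2dy.
$$

Therefore $E_1\approx\int_{H_s}(\omega^2|DU|^2+t^{-2}U^2)\,dx$.

With $\ell=h_1/(1-pu)$ and $J_1^\alpha=2M\ell^{\alpha\beta}\partial_\beta U-t^{-1}x^\alpha\ell(dU,dU)$, where $x^0=t$, we have

$$
2M\ell^{\alpha\beta}\partial_\alpha\partial_\beta U=\partial_\alpha J_1^\alpha-2M\partial_\alpha\ell^{\alpha\beta}\partial_\beta U+t^{-1}\big[(S\ell-\ell)(dU,dU)+2M\ell(dt,dU)\big].
$$

Here $|M|+\omega[dU]\lesssim e$ and $\nu_\alpha x^\alpha/t=\omega^2$. So (15) again gives $|\nu_\alpha J_1^\alpha|\lesssim\mu e^2$, and $\omega$ times the non-divergence terms is $O(\mu s^{-1}e^2)$.

**Step 5: conclusion.** The divergence theorem gives $\int_{H_s}\omega\,\partial_\alpha J^\alpha dx=\frac d{ds}\int_{H_s}\nu_\alpha J^\alpha dx$. Hence

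$$
E=\sum_{|I|\le7}\Big(E_1+E_2-\int_{H_s}\nu_\alpha(J_1^\alpha+J_2^\alpha)\,dx\Big)\approx\int_{H_s}e^2dx
$$

satisfies

$$
E'\le C\mu s^{-1}E+CE^{1/2}\sum_I\big\|\omega|G_1|+|G_2|\big\|_{L^2(H_s)}.
$$

Multiply by $s^{-2\delta}$ and integrate. Cauchy–Schwarz and (14) give

$$
s^{-2\delta}E(s)+2\delta\int_{s_0}^s\tau^{-1-2\delta}E(\tau)\,d\tau\le C\varepsilon^2+C\mu\|e\|^2 .
$$

Taking $s=s_1$ and $\mu_0$ small gives $\|e\|\lesssim\varepsilon$. The same inequality and (13) then give the proposition. ∎

## 4. The asymptotic equations

### Pointwise bounds with a small loss

Apply the usual flat wave energy identity to $Z^Iu$, $|I|\le6$. By Proposition 5 and Cauchy–Schwarz,

$$
\big\|\omega|\partial u|_6\big\|_{L^2(H_s)}\lesssim\varepsilon+\int_{s_0}^s\big\||\Box u|_6\big\|_{L^2(H_\tau)}d\tau\lesssim\varepsilon s^\delta .
$$

Together with Proposition 5 and (4), this gives the first two bounds in

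$$
|v|_5\lesssim\varepsilon\omega s^{-1+\delta},\qquad |\partial u|_4\lesssim\varepsilon s^{-1+\delta},\qquad |u|_4\lesssim\varepsilon\omega s^\delta.\tag{16}
$$

The third follows by integrating $\partial_rZ^Iu$ from the cone at fixed $t$, since $\int_r^t(t^2-\rho^2)^{-1/2}d\rho=\arcsin\omega$.

Thus $|\bar\partial u|_3\lesssim\varepsilon\omega^2s^{-1+\delta}$. Also, (7) gives $|v|_k\lesssim\omega^2|v|_{k+2}+|F_2|_k$. Using this and (9), we obtain for every term $T$ of $F_1,F_2$

$$
|T|_3\lesssim\varepsilon^2\omega s^{-2+2\delta},\qquad |v|_3+|\mathbf g|_2\lesssim\varepsilon\omega^2s^{-1+2\delta}.\tag{17}
$$

Any fixed smooth function $\gamma$ satisfies $|\gamma(u)|_2\lesssim1$ and $|\gamma(u)|_3\lesssim s^\delta$. Another use of (9) and (7) therefore gives

$$
|\mathbf f|_2+\omega|\mathbf f|_3\lesssim\varepsilon^2\omega^2s^{-2+3\delta},\qquad |\partial^2u|_2\lesssim\varepsilon q^{-1}s^{-1+3\delta},\tag{18}
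$$

$$
|v|_1\lesssim\varepsilon\omega^4s^{-1+2\delta}+\varepsilon^2\omega^2s^{-2+3\delta}.\tag{19}
$$

Define

$$
w=sv,\qquad \mathcal A=w^2+(w')^2.
$$

By (5), (6), (16) and (18),

$$
\partial_\alpha v=\frac{\xi_\alpha w'}s+\rho_\alpha,\qquad \partial_\alpha\partial_\beta v=-\frac{\xi_\alpha\xi_\beta w}s+\rho_{\alpha\beta},\qquad |\rho|_2\lesssim\varepsilon s^{-2+3\delta}.\tag{20}
$$

### The wave equation

Let $\Psi(u)$ solve $(1-pu)\Psi_{uu}=-a_1\Psi_u$ near $0$, with $\Psi(0)=0$ and $\Psi_u(0)=1$. Put

$$
\gamma=\frac{\Psi_u}{1-pu},\qquad \tilde u=\Psi(u)+\gamma(u)\big(\mathcal M+\tfrac14\mathcal B\big).
$$

**Proposition 6.** *Under* (B),

$$
\Box\tilde u=\frac{\gamma(u)\,b(\xi)\,\mathcal A}{2s^2}+\mathcal R_1,\qquad |\mathcal R_1|_2\lesssim\varepsilon^2\omega s^{-3+6\delta}.
$$

*Proof.* Write $\equiv$ for equality modulo terms obeying the bound on $\mathcal R_1$. By (8) and (16)–(18), $h_1^{\alpha\beta}\partial_\alpha\partial_\beta u\equiv0$. Hence

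$$
\Box\Psi(u)=\gamma\,\big(F_1-a_1Q_0(u,u)\big)\equiv\gamma\,(\mathcal M+\mathcal B).
$$

Let $v_1,v_2$ be components of $(v,\partial v)$. Then

$$
(\Box+1)(v_1\partial u)=\big((\Box+1)v_1\big)\partial u+v_1\partial\Box u+2Q_0(v_1,\partial u)\equiv0 .
$$

The first two terms are handled by (16) and (18). For the third, (8) gives $|Q_0(v_1,\partial u)|_2\lesssim|v|_4(\omega^2|\partial^2u|_2+t^{-1}|\partial u|_3)$. Thus $\Box\mathcal M\equiv-\mathcal M$.

With $\langle v_1,v_2\rangle=v_1v_2+Q_0(v_1,v_2)$, we similarly have $(\Box+4)(v_1v_2)\equiv2\langle v_1,v_2\rangle$. Replacing the factors by their leading parts in (20) costs at most $C(|v|_4|\rho|_2+|\rho|_2^2)$, which is acceptable. This gives

$$
\langle v,v\rangle\equiv s^{-2}\mathcal A,\qquad \langle v,\partial_\alpha v\rangle\equiv0,\qquad \langle\partial_\alpha v,\partial_\beta v\rangle\equiv s^{-2}\xi_\alpha\xi_\beta\mathcal A .
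$$

So $\Box\mathcal B\equiv-4\mathcal B+2s^{-2}b\mathcal A$.

Finally, for $T=\mathcal M$ or $\mathcal B$, (16) and (17) give $|[\Box,\gamma(u)]T|_2\lesssim|\partial(\gamma(u))|_3|T|_3\lesssim\varepsilon^3\omega s^{-3+4\delta}$. Adding the identities proves the claim. ∎

### The Klein–Gordon amplitude

Let $\Lambda=s\,\Theta^{\alpha\beta}\xi_\beta\partial_\alpha$. This is a constant linear combination of the fields $\Gamma$, and it vanishes under (I).

Let $\mathcal I=\{s_0\le s\le s_1,\ \omega\ge s^{-10\delta}\}$. It lies in $\mathcal K$ because $s_0\ge4$.

**Proposition 7.** *Under* (B) *there is a real function $\mathcal C$ such that $\tilde{\mathcal A}=e^{-a_7u}(\mathcal A-\mathcal C)$ satisfies, on $\mathcal I$,*

$$
\tilde{\mathcal A}'=\frac{\Lambda u}{s}\tilde{\mathcal A}+\mathcal R_2,\qquad |\mathcal C|_2\lesssim\varepsilon^3\omega^6s^{-1/2},\qquad |\mathcal R_2|_2\lesssim\varepsilon^2\omega^6s^{-3/2}.
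$$

*Moreover $|\partial\mathcal A|_1\lesssim\varepsilon^2\omega^6$ on $\mathcal I$.*

*Proof.* By (3), $w''+w=sF_2+s^{-2}\Delta w$. Put $z=w-iw'$ and $\pi_\alpha=s\partial_\alpha u$, so that $\mathcal A=|z|^2$. From (5), (16) and (18),

$$
|z|_2+|\pi|_2\lesssim\varepsilon s^\delta,\qquad |z'-iz|_2+|\pi'|_2\lesssim\varepsilon s^{-1+3\delta}.\tag{21}
$$

Substituting (20) into $F_2$ gives

$$
\mathcal A'=2s^{-1}w'\mathcal P+\mathcal R,\qquad |\mathcal R|_2\lesssim\varepsilon^2s^{-2+5\delta},
$$

where

$$
\mathcal P=\mathcal Q(w,w')+a_5m^{\alpha\beta}\pi_\alpha\pi_\beta+(A_8^\gamma-P_5^{\alpha\beta\gamma}\xi_\alpha\xi_\beta)\pi_\gamma w+A_7^{\alpha\beta}\pi_\alpha\xi_\beta w' .
$$

Here $\mathcal Q$ is a quadratic form whose coefficients are polynomials of degree at most 3 in $\xi$.

Expand $2w'\mathcal P$ into monomials $\mathfrak m=c(\xi)z^j\bar z^l\pi^J$ of total degree 3 in $(z,\bar z,\pi)$. The first two terms of $\mathcal P$ produce only odd $j+l$. Also $2ww'=-\operatorname{Im}z^2$ and $2(w')^2=\mathcal A-\operatorname{Re}z^2$. The monomials with $j=l$ therefore sum to

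$$
A_7^{\alpha\beta}\pi_\alpha\xi_\beta\,\mathcal A=(a_7su'+\Lambda u)\mathcal A.
$$

For the other monomials, (21) gives

$$
|\mathfrak m|_2\lesssim\varepsilon^3\omega^{-3}s^{3\delta},\qquad |\mathfrak m'-i(j-l)\mathfrak m|_2\lesssim\varepsilon^3\omega^{-3}s^{-1+5\delta}.
$$

Set $\mathcal C=\sum_{j\ne l}\mathfrak m/(i(j-l)s)$, which is real. Since $|u'|_2+s^{-1}|\Lambda u|_2\lesssim\varepsilon s^{-1+\delta}$, the stated equation holds with

$$
|\mathcal C|_2\lesssim\varepsilon^3\omega^{-3}s^{-1+3\delta},\qquad |\mathcal R_2|_2\lesssim\varepsilon^2\omega^{-3}s^{-2+5\delta}.
$$

Also (5) and (21) give $|\partial\mathcal A|_1\lesssim\varepsilon^2\omega^{-1}s^{-1+4\delta}$. On $\mathcal I$ we have $\omega^{-9}s^{5\delta}\le s^{95\delta}\le s^{1/2}$, and all three bounds follow. ∎

## 5. Proof of Theorem 1

Assume (B) with $\mu=\varepsilon^{1/2}$. We show that $\mathcal N\lesssim\varepsilon$.

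A ray that meets $\mathcal I$ does so in an interval $[s_*,s_1]$, with $s_*^{10\delta}\approx\omega^{-1}$. Outside $\mathcal I$ we have $s^{10\delta}\le\omega^{-1}$.

**Step 1: $u$ in case (II).** Here $b(\xi)=0$. Apply Proposition 6 and Lemma 4 with $\sigma=1-6\delta$. By (17), $q|\tilde u-\Psi(u)|_2\lesssim\varepsilon^2s^{-1}q^{2\delta}$. Inverting $\Psi$, we obtain

$$
|u|_2+q|\partial u|\lesssim\varepsilon s^{-1}q^{6\delta}\le\varepsilon\omega.\tag{22}
$$

This includes (2).

**Step 2: $u$ in case (I).** Outside $\mathcal I$, and at $s=s_*$, (17) gives

$$
|\mathcal A|_2\lesssim s^2|v|_3^2\lesssim\varepsilon^2\omega^4s^{4\delta}\lesssim\varepsilon^2\omega^{7/2}.
$$

Since $\Lambda=0$, Proposition 7 gives $(\Gamma^J\tilde{\mathcal A})'=\Gamma^J\mathcal R_2$ for $|J|\le2$. Integrating from $s_*$ yields $|\Gamma^J\tilde{\mathcal A}|\lesssim\varepsilon^2\omega^{7/2}$ on $\mathcal I$. Using $|u|_2\le\mu$ and the bounds on $\mathcal C$ and $\partial\mathcal A$, we conclude that $|\mathcal A|_2\lesssim\varepsilon^2\omega^{7/2}$ on all of $\mathcal D$.

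As $|b(\xi)|_2\lesssim\omega^{-2}$, Proposition 6 gives $|\Box\tilde u|_2\lesssim\varepsilon^2\omega^{3/2}s^{-2}$. Lemma 4 with $\sigma=0$, followed by the same passage from $\tilde u$ to $u$, yields

$$
|u|_2+q|\partial u|\lesssim\varepsilon\omega .
$$

So in both cases the first two terms of $\mathcal N$ are $O(\varepsilon)$.

**Step 3: $v$ on $\mathcal I$.** In both cases $\int_{s_*}^{s_1}s^{-1}|\Lambda u|\,ds\lesssim1$, either because $\Lambda=0$ or by (22). At $s=s_*$, (19) gives $\mathcal A\lesssim s^2|v|_1^2\lesssim\varepsilon^2\omega^6$. Proposition 7 and Gronwall's inequality then give $\mathcal A\lesssim\varepsilon^2\omega^6$ on $\mathcal I$. With (20), this gives

$$
|v|\lesssim\varepsilon\omega^3/s,\qquad |\partial v|\lesssim\varepsilon\omega^2/s .
$$

**Step 4: $v$ outside $\mathcal I$.** The bound $|\partial v|\lesssim\varepsilon\omega^2/s$ follows from (19). By (11) and (17),

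$$
|v|\lesssim\omega^2|v|_2+|F_2|\lesssim\varepsilon\omega^4s^{-1+2\delta}+\mu^2\omega^2s^{-2}\lesssim\varepsilon\omega^3/s .
$$

Finally, $|v|_2\lesssim\varepsilon\omega^2$ everywhere by (17). The region $s\le s_0$ is covered by the local theory. Thus $\mathcal N\le C\varepsilon\le\mu/2$ for small $\varepsilon$, with $C$ independent of $s_1$.

Proposition 5 bounds the norms needed for continuation. By (15), $|\ell(\nu,\nu)|\lesssim\mu\,m(\nu,\nu)$, so the hyperboloids remain spacelike for both metrics. The continuity argument gives a global solution with the stated bounds. ∎

## 6. Proof of Theorem 2

In (a), (B) holds for all $s_1$ by Theorem 1. In (b), suppose for contradiction that it does. In both cases Propositions 6 and 7 apply for all time.

**A lower bound for the amplitude.** Let $v^0$ be the free Klein–Gordon solution with data $(0,\varphi)$, and let $\mathcal A^0$ be its amplitude. Energy conservation, (4) and the equation $w''+w=s^{-2}\Delta w$ give $|(\mathcal A^0)'|\lesssim s^{-2}$. So $\mathcal A^0$ converges uniformly to a continuous function on $\mathbb H$.

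The Klein–Gordon fundamental solution is $\cos s/(2\pi s)$. Hence

$$
tv^0(t,0)=\frac{\cos(t-t_0)}{2\pi}\int\varphi+O(t^{-1}),
$$

and the limit of $\mathcal A^0$ is positive at the vertex of $\mathbb H$. Choose a disc $\mathbb D$ about the vertex and $c_0>0$ with $\mathcal A^0\ge3c_0$ on $\mathbb D$ for large $s$.

For fixed large $s_2$ and small $\varepsilon$, the local theory gives $\tilde{\mathcal A}(s_2)\ge2c_0\varepsilon^2$ on $\mathbb D$. Put

$$
\Phi(s,y)=\int_{s_2}^su(\tau y)\,\frac{d\tau}\tau .
$$

If $\mu_0$ is small, (B) gives $|\Lambda\Phi|\le\frac14\log(s/s_2)$. By Proposition 7, $(e^{-\Lambda\Phi}\tilde{\mathcal A})'=e^{-\Lambda\Phi}\mathcal R_2$. Its absolute value has integral at most $C\varepsilon^2s_2^{-1/2}$, with $C$ independent of $s_2$. Choosing first $s_2$ large and then $\varepsilon$ small, we get

$$
\tilde{\mathcal A}\ge c_0\varepsilon^2e^{\Lambda\Phi}\qquad\text{for }s\ge s_2,\ y\in\mathbb D.\tag{23}
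$$

**An averaged identity.** Fix $\varepsilon$. From now on constants may depend on it. Let $\chi\ge0$ be a nonzero smooth radial function supported in $\mathbb D$. Multiply Proposition 6 by $s^2\chi b$, use (3), and integrate with respect to $dy\,ds/s$.

On $\mathbb D$, the functions $\tilde u$ and $S\tilde u$ are bounded, while $\tilde u-\Psi(u)$, $\mathcal C$ and $s^2\mathcal R_1$ are $O(s^{-1/2})$. Therefore

$$
\frac12\int_{s_2}^s\!\int_{\mathbb D}\chi b^2\gamma(u)e^{a_7u}\tilde{\mathcal A}\,dy\,\frac{d\tau}\tau
=-\int_{s_2}^s\!\int_{\mathbb D}\Psi(u)\,\Delta(\chi b)\,dy\,\frac{d\tau}\tau+O(1).\tag{24}
$$

**Proof of (a).** Here $\Lambda=0$. The function $b$ is real analytic and not identically zero on $\mathbb H$, so $\int\chi b^2dy>0$. By (23), the left side of (24) is at least a positive multiple of $\log(s/s_2)$. If $\|u(t)\|_{L^\infty}\to0$, the right side would be $o(\log s)$, a contradiction.

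**Proof of (b).** Here $\Psi(u)=u$, $\gamma=1$, $a_7=0$, $\Lambda=\Omega=\partial_\theta$ and $b=\xi_1\xi_2$.

By (B), $\tilde{\mathcal A}$ is bounded on $\mathbb D$. So (23) gives $\partial_\theta\Phi\le C$ uniformly in $s$. Since $\partial_\theta\Phi$ has mean zero on each circle about the vertex,

$$
\int_0^{2\pi}|\partial_\theta\Phi|\,d\theta\le C\tag{25}
$$

on all such circles in $\mathbb D$, uniformly in $s$.

The function $\Delta(\chi b)$ is a radial function times $\sin2\theta$, so it has mean zero on each circle. By (25), the oscillation of $\Phi$ on each circle is bounded. The right side of (24), which equals $-\int\Phi\,\Delta(\chi b)\,dy+O(1)$, is therefore bounded.

On the other hand, (25) and Jensen's inequality give $\int\chi b^2e^{\partial_\theta\Phi}dy\ge c_1>0$ uniformly in $s$. By (23), the left side of (24) tends to infinity. This contradiction proves (b). ∎
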